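\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\blam}{\boldsymbol\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Projection Constants in All Degrees and Dimensions]
{Projection Constants of Polynomial Spaces in All Degrees and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

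\begin{abstract}
Defant, Galicer, Mansilla, Masty{\l}o, Muro and Zadunaisky found the
asymptotics, for fixed $d$ and $n\to\infty$, of the projection constants of
the spaces of $d$-homogeneous polynomials on $\ell_\infty^n(\C)$, on
$\ell_2^n(\R)$ and on the complex $n\times n$ matrices with the operator norm.
We remove the restriction on the degree. For each family we obtain asymptotic
formulas that cover every growth rate of $d$, and two-sided estimates with
absolute constants. For matrices, one formula holds uniformly in $d\ge1$ as
$n\to\infty$. It is elementary for even $n$. For odd $n$ it contains a Fredholm
determinant, which becomes visible at $d\asymp n^4$. For $\ell_\infty^n(\C)$
there is a transition at $\log d\asymp n$. The complex cases rest on a change
of measure that expresses the $L_1$-norm of the reproducing kernel through the
mean of a bounded random variable.
\end{abstract}

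\maketitle
\tableofcontents

\section*{Introduction}

The projection constant $\blam(X)$ of a finite-dimensional Banach space $X$ is
the least $c$ such that every Banach space containing $X$ isometrically admits
a projection onto $X$ of norm at most $c$. By the Kadets--Snobar theorem,
$\blam(X)\le\sqrt{\dim X}$. We study this invariant for the space $\Pd(X_n)$ of
$d$-homogeneous polynomials on $X_n$, with the supremum norm on the unit ball.

The problem has two parameters, and for complex Hilbert spaces it is solved in
both. Ryll and Wojtaszczyk \cite{RW} proved that
\[
 \blam\bigl(\Pd(\ell_2^n(\C))\bigr)
 =\frac{\Gamma(n+d)\,\Gamma(1+d/2)}{\Gamma(1+d)\,\Gamma(n+d/2)} .
\]
Defant, Galicer, Mansilla, Masty{\l}o, Muro and Zadunaisky \cite{Source} treat
three further families: $\ell_\infty^n(\C)$, $\ell_2^n(\R)$, and the space
$\mathcal L(\ell_2^n)$ of complex matrices with the operator norm. They express
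the projection constants as $L_1$-norms of reproducing kernels and find their
asymptotics for \emph{fixed} $d$. Their result for matrices is
\begin{equation}\label{eq:old}
 \blam\bigl(\Pd(\mathcal L(\ell_2^n))\bigr)\sim\frac{\Gamma(1+d/2)}{d!}\,n^d,
 \qquad d\text{ fixed},\quad n\to\infty .
\end{equation}
The case $d=1$ has since been extended to other invariant matrix norms in
\cite{DM}. When both parameters vary, the two-sided estimates known to us
concern sequence spaces and lose a factor $C^d$; see \cite{DF,Memoir} and, most
recently, \cite{DGM}. For fixed $n$ and $d\to\infty$, the asymptotics for
$\ell_2^n(\R)$ are in \cite{Spheres}. Those for $\ell_\infty^n(\C)$ follow from
Skopina's theorem on the Lebesgue constants of a simplex; see
\cite[Theorem~B]{KL}.

Our aim is to settle all three families in the whole range of $(n,d)$.

\medskip
\textbf{The change of measure.}
In the complex cases the kernel is the $d$-th Taylor coefficient of the Szeg\H o
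kernel $F(w,x)$. Cauchy's formula therefore bounds the projection constant by
$r^{-d}\|F(r,\cdot)\|_1$. In Section~\ref{sec:general} we write the loss in this
bound as the mean of a variable with values in $[0,1]$, under the probability
measure with density proportional to $|F(r,\cdot)|$. A symmetry of this measure
lets us localize the Cauchy integral without estimating its integrand away from
the saddle point. This is why the degree may be arbitrarily large.

\medskip
\textbf{Projection constants in all degrees.}
Section~\ref{sec:applications} contains the applications. The main one is
Theorem~\ref{thm:unitary}. As $n\to\infty$, \emph{uniformly in $d\ge1$},
\[
 \blam\bigl(\Pd(\mathcal L(\ell_2^n))\bigr)\sim
 \frac{\Gamma(1+d/2)}{d!}\,n^d e^{-d/2}
 \Bigl(1+\frac{2d}{n^2}\Bigr)^{\frac{n^2+2d}{4}}\,\Theta_{n,d}.
\]
Here $\Theta_{n,d}=1$ for even $n$. For odd $n$ it is an explicit Fredholm
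determinant, of order
\[
 (1+d/n^4)^{-1/4}\log(e+d/n^4).
\]
The two sides are comparable, with absolute constants, for all $n\ge2$ and
$d\ge1$. It follows that \eqref{eq:old} remains true exactly when $d=o(n)$. We
also find the leading term for fixed $n$ and $d\to\infty$.

Theorem~\ref{thm:torus} gives the corresponding result for $\ell_\infty^n(\C)$.
It has three regimes, according to the limit of $n/\log d$. For $\ell_2^n(\R)$
the kernel is a Gegenbauer polynomial, and classical methods give the uniform
formula of Theorem~\ref{thm:sphere}. We do not obtain rates of convergence.

\medskip
\textbf{A note on the tools.}
The kernel formulas and the limits for fixed degree are taken from
\cite{Source}. The change of measure is a form of exponential tilting. The
localization is modelled on the study of posterior distributions of a location
parameter \cite{IH}. On the unitary group we use the
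Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO} and standard facts on
orthogonal polynomials on the circle. Other debts are indicated where they
arise.

Throughout, $c$ and $C$ are positive constants, and $A\asymp B$ means
$cB\le A\le CB$. Constants are absolute unless stated otherwise. Limits are
taken along sequences of pairs $(n,d)$, and we pass to subsequences freely. The
symbols $o_\PP$, $O_\PP$ refer to convergence and boundedness in probability,
and $\Rightarrow$ to convergence in distribution. Normalized Haar measure is
always denoted by $\mu$.

\section{Projection constants and generating functions}\label{sec:general}

\subsection{The kernels}
Let $K$ be the torus $\T^n$ or the unitary group $\U_n$. For $|w|<1$ put,
respectively,
\[
 F(w,z)=\prod_{j=1}^n(1-wz_j)^{-1},\qquad F(w,U)=\det(I-wU)^{-n},
\]
and write $F(w,x)=\sum_{d\ge0}k_d(x)w^d$. On the torus,
$k_d(z)=\sum_{|\alpha|=d}z^\alpha$. On $\U_n$, expanding
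$\exp(n\sum_jw^j\tr U^j/j)$ gives the kernel of \cite[Theorem~2.22]{Source}.
Hence, by \cite[Theorems~1.3 and~2.23]{Source},
\[
 \blam\bigl(\Pd(\ell_\infty^n(\C))\bigr)=\|k_d\|_{L_1(\T^n)},\qquad
 \blam\bigl(\Pd(\mathcal L(\ell_2^n))\bigr)=\|k_d\|_{L_1(\U_n)} .
\]
In both cases $F$ has no zeros and $F(we^{i\theta},x)=F(w,e^{i\theta}x)$.

\subsection{The change of measure}
For $0<r<1$ define
\[
 M(r)=\int_K|F(r,x)|\,d\mu(x),\qquad d\PP_r(x)=\frac{|F(r,x)|}{M(r)}\,d\mu(x).
\]
On $(K,\PP_r)$ consider
\[
 Z(\theta)=e^{-id\theta}\,\frac{F(re^{i\theta},x)}{F(r,x)},\qquad
 Q_\delta=\frac{\bigl|\int_{-\delta}^\delta Z(\theta)\,d\theta\bigr|}
 {\int_{-\delta}^\delta|Z(\theta)|\,d\theta}\quad(0<\delta\le\pi).
\]
We enlarge the probability space by a random angle $\vartheta\in(-\pi,\pi]$
whose conditional density, given $x$, is proportional to $|Z|$.

\begin{theorem}\label{thm:tilt}
For all $n$, $d$, $r$ and $\delta$:
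\begin{enumerate}
\item $\|k_d\|_1=r^{-d}M(r)\,\E_rQ_\pi$;
\item $\E_r|Q_\pi-Q_\delta|\le2\,\PP_r(|\vartheta|>\delta)$;
\item $e^{i\vartheta}x$ has law $\PP_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Psi(x)=\int_{-\pi}^\pi|F(r,e^{i\theta}x)|\,d\theta$. By Cauchy's formula,
$Q_\pi=2\pi r^d|k_d|/\Psi$. Both $\Psi$ and $Q_\pi$ are invariant under
$x\mapsto e^{i\theta}x$. Averaging over these rotations gives
\[
 M(r)\,\E_rQ_\pi=\frac1{2\pi}\int_K\Psi Q_\pi\,d\mu=r^d\|k_d\|_1 .
\]
For (2), let $a,b$ be the integrals of $Z$ over $|\theta|\le\delta$ and over
$\delta<|\theta|\le\pi$, and let $A,B$ be those of $|Z|$. Then
\[
 \Bigl|\frac{|a+b|}{A+B}-\frac{|a|}{A}\Bigr|\le\frac{2B}{A+B}
 =2\,\PP_r(|\vartheta|>\delta\mid x).
\]
Finally, $(x,\vartheta)$ has density
$|F(r,x)|\,|F(r,e^{i\theta}x)|/(M(r)\Psi(x))$. This is invariant under
$(x,\theta)\mapsto(e^{i\theta}x,-\theta)$, which proves (3).
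\end{proof}

\begin{remark}\label{rem:arg}
Let $T(x)$ be $\sum_jz_j$ or $\tr U$. If $\arg T\to0$ in probability, then
$\vartheta\to0$ in probability. This follows from (3), because
$T(e^{i\vartheta}x)=e^{i\vartheta}T(x)$.
\end{remark}

\subsection{A Gaussian criterion}
From now on $r$ depends on $(n,d)$, and $\log Z$ denotes the continuous branch
vanishing at $0$.

\begin{proposition}\label{prop:gauss}
Let $\sigma>0$ satisfy $\sigma(1-r)\to\infty$, and let $W=O_\PP(1)$ be complex
random variables with $\re W\Rightarrow N(0,v)$. Assume that
\begin{enumerate}
\item[(a)] $\vartheta/(1-r)\to0$ in probability;
\item[(b)] for every sequence $\delta=o(1-r)$,
\[
 \eta:=\sup_{0<|\theta|\le\delta}
 \frac{|\log Z(\theta)-i\sigma\theta W+\sigma^2\theta^2/2|}{\sigma^2\theta^2}
 =o_\PP(1).
\]
\end{enumerate}
Then $\|k_d\|_1\sim(1+v)^{-1/2}r^{-d}M(r)$.
\end{proposition}

\begin{proof}
Choose $\delta=o(1-r)$ with $\sigma\delta\to\infty$ and
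$\PP_r(|\vartheta|>\delta)\to0$. If $\eta\le1/4$ and $|s|\le\sigma\delta$, then
\[
 |Z(s/\sigma)-e^{isW-s^2/2}|\le\eta s^2e^{|sW|-s^2/4}.
\]
Consequently,
\[
 Q_\delta=\frac{\bigl|\int_\R e^{isW-s^2/2}\,ds\bigr|}
 {\int_\R e^{-s\im W-s^2/2}\,ds}+o_\PP(1)=e^{-(\re W)^2/2}+o_\PP(1).
\]
Since $0\le Q_\delta\le1$, we get $\E_rQ_\delta\to(1+v)^{-1/2}$. Now apply
Theorem~\ref{thm:tilt}.
\end{proof}

\section{Projection constants for arbitrary degree and dimension}
\label{sec:applications}

We treat the torus, the real sphere and the unitary group in turn. The three
subsections are independent. In each of them, $\lambda_{n,d}$ denotes the
projection constant under discussion.

\subsection{Independent variables on the torus}
Let $\lambda_{n,d}=\blam(\Pd(\ell_\infty^n(\C)))$. Here $M(r)=h(r)^n$, where
\[
 h(r)=\int_\T\frac{d\mu(z)}{|1-rz|}=\sum_{k\ge0}\alpha_k^2r^{2k},
 \qquad\alpha_k=4^{-k}\binom{2k}{k}.
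\]
Put $a=d/n$ and
\[
 \Lambda(n,d)=\min_{0<r<1}r^{-d}h(r)^n .
\]
The function $rh'(r)/h(r)$ increases from $0$ to $\infty$, so the minimum is
attained at the unique $r$ with $rh'(r)/h(r)=a$. We use this $r$ except in
Subsection~\ref{sss:large}, and we write $\eps=1-r$ and $h=h(r)$.

\begin{theorem}\label{thm:torus}
For all $n\ge2$ and $d\ge1$,
\[
 \blam\bigl(\Pd(\ell_\infty^n(\C))\bigr)
 \asymp\min\Bigl\{1,\frac n{\log(d+1)}\Bigr\}\,\Lambda(n,d).
\]
Moreover, let $d\to\infty$, with $n\ge2$ depending on $d$.
\begin{enumerate}
\item If $n/\log d\to\infty$, then $\lambda_{n,d}\sim\gamma\,\Lambda(n,d)$, where
$\gamma>0$ and
\[
 \gamma^2=\frac{r^2+(1+r^2)a}{3\bigl(r^2(1+a)^2-a^2\bigr)}\in[1/3,1].
\]
\item If $n/\log d\to\beta\in(0,\infty)$, then
$\lambda_{n,d}\sim\kappa(\beta)\Lambda(n,d)$, where $\kappa(\beta)\in(0,1]$ is
given by \eqref{eq:kappa}.
\item If $n/\log d\to0$, then
\[
 \lambda_{n,d}\sim\frac{2n}{\log d}\,\Lambda(n,d)
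 \sim\frac{2n}{\pi}\Bigl(\frac{\log d}{\pi}\Bigr)^{n-1}.
\]
\end{enumerate}
\end{theorem}

For fixed $n$, assertion (3) is Skopina's. The proof is completed in
Subsection~\ref{sss:torus-end}.

\subsubsection{The saddle point and localization}
Under $\PP_r$ the coordinates $z_j=e^{i\theta_j}$, $|\theta_j|\le\pi$, are
independent with density $1/(h|1-rz|)$. We shall often use that
$|1-re^{i\theta}|\asymp\eps+|\theta|$. Put $\nu=nr^2/h$.

\begin{lemma}\label{lem:saddle}
We have $d\eps\asymp\nu$. Let $d\to\infty$. If $n/\log d\to\infty$, then
$\nu\to\infty$. If $n/\log d\to\beta<\infty$, then $r\to1$ and
\[
 d\eps\sim\frac n{\pi h}\sim\frac n{\log d},\qquad
 \Lambda(n,d)=\Bigl(\frac{\log d}\pi\Bigr)^ne^{O_\beta(1)} .
\]
The term $O_\beta(1)$ is $o(1)$ when $\beta=0$.
\end{lemma}

\begin{proof}
Since $\alpha_k^2=1/(\pi k)+O(k^{-2})$, we have $\pi h=\log(1/\eps)+O(1)$ and
$rh'\asymp r^2/\eps$, with $rh'\sim1/(\pi\eps)$ as $r\to1$. Thus
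$d\eps\asymp\nu$ and $\log d\le\log n+Ch$. In particular, $\nu\to\infty$ implies
$n/\log d\to\infty$.

If $\nu$ is bounded, then $r\to1$ and $d\eps\sim b:=n/(\pi h)$, where
$c/h\le b=O(1)$. Hence $\pi h=\log d-\log b+O(1)$, so that $\pi h\sim\log d$ and
$n/\log d\sim b$ is bounded. Also
\[
 \log\Lambda(n,d)=n\log\Bigl(\frac{\log d}\pi\Bigr)+O(b+b|\log b|).
\]
The lemma follows by applying these two cases to subsequences.
\end{proof}

\begin{lemma}\label{lem:torus-loc}
If $r\to1$ and $\liminf\nu>0$, then $\vartheta/\eps=O_\PP(1)$. If
$\nu\to\infty$, then $\vartheta/\eps=o_\PP(1)$, whatever the behavior of $r$.
\end{lemma}

\begin{proof}
Let $N(t)=\#\{j:|\theta_j|\le t\}$. For $t=2^l\eps\le\pi$ we have
$\PP_r(|\theta_1|\le t)\ge cl/h$ and $\PP_r(t<|\theta_1|\le5t)\le C/h$. By
independence,
\[
 \PP_r\bigl(N(5t)\ge2N(t)\bigr)\le\E_r2^{N(5t)-2N(t)}\le e^{(C-cl/2)n/h}.
\]
Let $\Omega_L$ be the event that $N(5t)<2N(t)$ for all such $t$ with $l\ge L$.
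Since $n/h\ge\nu$, its probability tends to $1$ as $L\to\infty$, uniformly along
the sequence.

Suppose that $z$ and $e^{i\theta}z$ lie in $\Omega_L$ and that
$2^{L+1}\eps<|\theta|\le\pi$. Choose $t=2^l\eps$ with $l\ge L$ and
$2t<|\theta|\le4t$. The arcs of radius $t$ about $1$ and $e^{-i\theta}$ are
disjoint, and each lies in the fivefold enlargement of the other. The arc
containing fewer coordinates of $z$ then violates the definition of $\Omega_L$.
By Theorem~\ref{thm:tilt}(3),
\[
 \PP_r(|\vartheta|>2^{L+1}\eps)\le2\bigl(1-\PP_r(\Omega_L)\bigr).
\]
This proves the first assertion.

Now let $\nu\to\infty$. If $r\to1$, Chebyshev's inequality shows that
$(\pi h/n)\sum_j\delta_{\theta_j/\eps}$ converges vaguely, in probability, to
$\frac12(1+s^2)^{-1/2}ds$. By Theorem~\ref{thm:tilt}(3), so does its translate
by the tight sequence $\vartheta/\eps$. No nonzero translation preserves the
limit, so $\vartheta/\eps\to0$ in probability. If $r$ stays away from $1$, we use
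\begin{equation}\label{eq:Ez}
 \E_rz_1=\frac1h\sum_k\alpha_k\alpha_{k+1}r^{2k+1}\in[r/2,r].
\end{equation}
Thus $\sum_jz_j$ has mean at least $nr/2$ and variance at most $n$. Since
$nr^2\to\infty$, Remark~\ref{rem:arg} applies.
\end{proof}

\subsubsection{The Gaussian regime}
\begin{proof}[Proof of Theorem~\ref{thm:torus}(1)]
By Lemma~\ref{lem:saddle}, $\nu\to\infty$. Put $\xi_j=rz_j/(1-rz_j)$ and
$\xi=\xi_1$. Then $\E_r\xi=rh'/h=a$. Let $I=\Var(\im\xi)$ and $J=\Var(\re\xi)$.
The identity $(1-r^2)|\xi|^2=r^2(1+2\re\xi)$ gives
\[
 I+J=\frac{r^2(1+2a)}{1-r^2}-a^2 .
\]
The function $p(\theta)=|1-re^{i\theta}|^{-1}$ satisfies
$p''/p=(\im\xi)^2-\re(\xi+\xi^2)$. Since $\int p''=0$,
\[
 I=\E_r(\xi+\xi^2)=a+a^2+J-I .
\]
Hence $J\le2I$, $3I=a+r^2(1+2a)/(1-r^2)$, and $I/(I+J)=\gamma^2\in[1/3,1]$.

Put $\sigma^2=nI$ and $W=\sigma^{-1}\sum_j(\xi_j-a)$. Since
$a\asymp r^2/(\eps h)$ and $1+a\asymp1/(\eps h)$, we have
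$\sigma^2\asymp\nu/\eps^2$. We may assume that $J/I\to v$. Then
$\E_r|W|^2\le3$, and the summands of $W$ are $O(\nu^{-1/2})$. Lindeberg's
theorem gives $\re W\Rightarrow N(0,v)$.

The first two derivatives of $\log Z$ at $0$ are $i\sigma W$ and $-B$, where
$B=\sum_j(\xi_j+\xi_j^2)$. The third derivative is
$-i\sum_ju_j(1+u_j)(1-u_j)^{-3}$, with $u_j=re^{i\theta}z_j$. For
$|\theta|\le\eps/2$ it is bounded by
\[
 T=r\Bigl|\sum_jz_j\Bigr|+Cr^2\sum_j|1-rz_j|^{-3}.
\]
We have $\E_r|1-rz_1|^{-k}\le C\eps^{-k}/h$ for $k=3,4$. Together with
\eqref{eq:Ez}, this gives
\[
 \E_rB=\sigma^2,\qquad\Var B\le C\nu\eps^{-4}=o(\sigma^4),\qquad
 \E_rT\le nr^2+r\sqrt n+C\nu\eps^{-3}\le C\sigma^2/\eps .
\]
Taylor's formula now yields condition (b) of Proposition~\ref{prop:gauss}.
Condition (a) is Lemma~\ref{lem:torus-loc}, and $\gamma\to(1+v)^{-1/2}$.
\end{proof}

\subsubsection{Very large degrees}\label{sss:large}
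\begin{proof}[Proof of Theorem~\ref{thm:torus}(3)]
In this proof $r=1-1/d$ and $h=h(r)$. Then $h^{n-1}\sim(\pi^{-1}\log d)^{n-1}$
and $\eta:=(n/h)^{1/2}\to0$. By Lemma~\ref{lem:saddle}, it suffices to show that
$\|k_d\|_1\sim\frac2\pi nh^{n-1}$.

\emph{Step 1: replacing the kernel by a sum of $n$ terms.} Put
$F_j(w)=\prod_{k\ne j}(1-wz_k)^{-1}$ and $T_j=z_j^dF_j(r\bar z_j)$. We have
\[
 w\,\partial_wF=\sum_j\frac{wz_j}{(1-wz_j)^2}F_j(w),
\]
and the $d$-th coefficient of $wz_j(1-wz_j)^{-2}$ is $dz_j^d$. Also
\[
 \int_\T\Bigl|\frac1{1-re^{i\phi}z}-\frac1{1-rz}\Bigr|\,d\mu(z)
 \le C\log(2+d|\phi|).
\]
Changing one factor at a time, we obtain
\[
 \|F_j(r\bar z_je^{i\phi})-F_j(r\bar z_j)\|_1\le Cnh^{n-2}\log(2+d|\phi|).
\]
Cauchy's formula on $|w|=r$ therefore gives
\begin{equation}\label{eq:step1}
 \Bigl\|k_d-\sum_jT_j\Bigr\|_1\le\frac{Cn^2h^{n-2}}d
 \int_{-\pi}^\pi\frac{\log(2+d|\phi|)}{(1/d+|\phi|)^2}\,d\phi
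 \le C\eta^2nh^{n-1}.
\end{equation}

\emph{Step 2: good indices.} Fix $j$, and let $x_1<\dots<x_{n-1}$ be the arc
distances from $z_j$ to the other coordinates. Call $j$ \emph{good} if
\[
 dx_1\ge1/\eta,\qquad\sum_{k\ge2}x_1/x_k\le\eta,\qquad
 x_{2k-1}>3x_k\quad(2\le k\le n/2).
\]
Under the probability measure $h^{1-n}|T_j|\,d\mu$, the unordered distances are
independent. Their distribution function $\Phi$ has the decreasing density
$\Phi'(x)\le Ch^{-1}\min\{d,1/x\}$. The $u_k=\Phi(x_k)$ are uniform order
statistics. For $l>k$, the difference $u_l-u_k$ has the law of $u_{l-k}$ and is
at most $Ch^{-1}\log(x_l/x_k)$. Hence
\begin{gather*}
 \PP(dx_1<1/\eta)\le C\eta,\qquad
 \E\sum_{k\ge2}\frac{x_1}{x_k}\le n\int_0^1e^{-chu}\,du\le C\eta^2,\\
 \PP(x_{2k-1}\le3x_k)\le\PP(u_{k-1}\le C/h)\le(C\eta^2)^{k-1}.
\end{gather*}
So $j$ is good with probability $1-O(\eta)$. Moreover, $x_1$ has a decreasing
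density bounded by $C\eta^2d$. By the second mean value theorem,
$S_j:=|\sin((d+1)x_1/2)|$ has mean $2/\pi+O(\eta^2)$.

\emph{Step 3: two good indices are mutual nearest neighbors.} Let $i\ne j$ be
good, and let $t$ be the distance from $z_i$ to $z_j$. The open arcs of radius
$t/2$ about these points are disjoint. Suppose that the arc about $z_j$ contains
$k$ coordinates and the other at least $k$. Seen from $z_j$, we have
$x_k\ge t/2$ and $x_{2k-1}\le3t/2$. This forces $k=1$. For $\eta<1/4$, all
remaining coordinates are then farther than $2t$ from $z_j$, and hence farther
than $t$ from $z_i$. In particular, at most two indices are good.

\emph{Step 4: conclusion.} Let $j$ be good, with nearest neighbor
$z_{j'}=z_je^{i\phi}$, $|\phi|=x_1$. Then
\[
 \frac{T_{j'}}{T_j}=e^{id\phi}\,\frac{1-re^{i\phi}}{1-re^{-i\phi}}
 \prod_{k\ge2}\bigl(1+O(x_1/x_k)\bigr)=-e^{i(d+1)\phi}\bigl(1+O(\eta)\bigr).
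\]
Thus $|T_j+T_{j'}|=(|T_j|+|T_{j'}|)(S_j+O(\eta))$ and $|T_j|\le2|T_{j'}|$.
Whether there are two, one or no good indices, it follows that
\[
 \biggl|\,\Bigl|\sum_jT_j\Bigr|-\sum_j|T_j|S_j\biggr|
 \le C\eta\sum_j|T_j|+C\sum_{j\text{ not good}}|T_j| .
\]
Integrating and using Step 2, we get $\|\sum_jT_j\|_1=nh^{n-1}(2/\pi+O(\eta))$.
Together with \eqref{eq:step1}, this proves the claim.
\end{proof}

\subsubsection{The transition and the two-sided estimate}\label{sss:torus-end}
Let $(s_j)$ be a Poisson process on $\R$ with intensity
$\frac\beta2(1+s^2)^{-1/2}ds$, and put
\begin{equation}\label{eq:kappa}
 Z_\beta(s)=e^{-i\beta s}\prod_j\Bigl(1-\frac{is}{1-is_j}\Bigr)^{-1},\qquad
 \kappa(\beta)=\lim_{R\to\infty}
 \E\,\frac{\bigl|\int_{-R}^RZ_\beta\bigr|}{\int_{-R}^R|Z_\beta|}.
\end{equation}
The product converges almost surely, because $\E\sum_j|1-is_j|^{-1}<\infty$. The
existence of the limit is part of the proof.

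\begin{proof}[End of the proof of Theorem~\ref{thm:torus}]
Let $n/\log d\to\beta\in(0,\infty)$. By Lemma~\ref{lem:saddle}, $d\eps\to\beta$,
and the point process $(\theta_j/\eps)$ converges in distribution to $(s_j)$. We
have
\[
 Z(\eps s)=e^{-id\eps s}\prod_j\bigl(1-(e^{i\eps s}-1)\xi_j\bigr)^{-1},\qquad
 \E_r\sum_{|\theta_j|>L\eps}\eps|\xi_j|\le\frac{Cn}{hL}.
\]
Truncating the product at $|\theta_j|\le L\eps$ and letting $L\to\infty$, we see
that $Z(\eps\,\cdot)\Rightarrow Z_\beta$ in $C[-R,R]$. Hence $\E_rQ_{R\eps}$
tends to the expectation in \eqref{eq:kappa}. By Theorem~\ref{thm:tilt}(2) and
Lemma~\ref{lem:torus-loc}, $\limsup\E_r|Q_\pi-Q_{R\eps}|\to0$ as $R\to\infty$.
So the limit $\kappa(\beta)$ exists, and
$\lambda_{n,d}/\Lambda(n,d)=\E_rQ_\pi\to\kappa(\beta)$.

We show that $\kappa(\beta)>0$. By (3), there is $\beta_0>0$ such that
\[
 \lambda_{n',d'}\ge\frac{n'}2\Bigl(\frac{\log d'}\pi\Bigr)^{n'-1}
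 \qquad\text{whenever }2\le n'\le\beta_0\log d'.
\]
Hardy's inequality $\sum_l|\hat f(l)|/(l+1)\le\pi\|f\|_{H^1}$, applied in the
last variable, gives
\[
 \lambda_{n,d}\ge\frac1\pi\sum_{l=0}^d\frac{\lambda_{n-1,d-l}}{l+1}.
\]
Iterate this down to $n'=\min\{n,\lfloor\frac12\beta_0\log d\rfloor\}$, keeping
only the indices with $l_i\le d/(5\beta)$ and $\sum_il_i\le d/2$. Let
$H=\sum_{0\le l\le d/(5\beta)}(l+1)^{-1}=\log d+O_\beta(1)$. If the $l_i$ are
independent in this range, with weights $1/(H(l+1))$, then
$\E\sum_il_i\le nd/(5\beta H)\le d/4$ for large $d$. Markov's inequality gives
\[
 \lambda_{n,d}\ge\frac12\Bigl(\frac H\pi\Bigr)^{n-n'}
 \frac{n'}2\Bigl(\frac{\log(d/2)}\pi\Bigr)^{n'-1}
 \ge c(\beta)\Bigl(\frac{\log d}\pi\Bigr)^n .
\]
By Lemma~\ref{lem:saddle}, this proves (2).

For the two-sided estimate, note that every sequence of pairs has a subsequence
on which $(n,d)$ is constant, or one of (1)--(3) applies, or $d$ is constant and
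$n\to\infty$. In the last case $\lambda_{n,d}\ge c(d)n^{d/2}$ by
\cite[Theorem~2.1]{Source}, while the choice $r=n^{-1/2}$ gives
$\lambda_{n,d}\le\Lambda(n,d)\le Cn^{d/2}$. So the ratio of the two sides cannot
tend to $0$ or $\infty$ along any sequence.
\end{proof}

\subsection{Gegenbauer polynomials on the real sphere}
Let $\lambda_{n,d}=\blam(\Pd(\ell_2^n(\R)))$, and put
\[
 B(n,d)=\frac{\Gamma((n+d)/2)}{\Gamma(n/2)\,\Gamma(1+d/2)},\qquad
 e_d=\frac{2^{d/2}\,\Gamma(1+d/2)}{d!}\,\E|\mathrm{He}_d(X)| .
\]
Here $X\sim N(0,1)$, and $\mathrm{He}_d$ is the monic Hermite polynomial for
this law.

\begin{theorem}\label{thm:sphere}
As $n\to\infty$, uniformly in $d\ge1$,
\[
 \blam\bigl(\Pd(\ell_2^n(\R))\bigr)\sim e_d\,B(n,d).
\]
Moreover, $e_d\to2\sqrt2/\pi$, and $\lambda_{n,d}\asymp B(n,d)$ for all $n\ge3$
and $d\ge1$.
\end{theorem}

The limit of $e_d$ is known \cite{LC}. The proof uses the classical devices of
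Sonine and Pr\"ufer.

\begin{proof}
Assume first that $n,d\to\infty$. Let
$u(\phi)=C_d^{n/2}(\sin\phi)\cos^{n/2}\phi$. Written with Gegenbauer
polynomials, \cite[Proposition~2.11]{Source} states that
\begin{equation}\label{eq:geg}
 \lambda_{n,d}=\int_0^{\pi/2}|u(\phi)|\cos^{n/2-2}\phi\,d\phi
 \Big/\int_0^{\pi/2}\cos^{n-2}\phi\,d\phi .
\end{equation}
By \cite[\S4.7]{Szego}, $u''+qu=0$, where
\[
 q(\phi)=q_0-\frac{n(n-2)}4\tan^2\phi,\qquad q_0=d(d+n)+\frac n2 .
\]
Put $A=(u(0)^2+u'(0)^2/q_0)^{1/2}$. For even $d$, $A=|u(0)|=B(n,d)$. For odd
$d$, $u(0)=0$ and
\[
 |u'(0)|=\frac{2\,\Gamma((n+d+1)/2)}{\Gamma(n/2)\,\Gamma((d+1)/2)}
 \sim B(n,d)\sqrt{d(d+n)} .
\]
Thus $A\sim B(n,d)$.

We claim that $|u(\phi)|\le A(2+n\phi\tan\phi)$ on $[0,\pi/2)$. Let $\phi_*$ be
the zero of $q$. Since $(qu^2+u'^2)'=q'u^2\le0$, we have $qu^2+u'^2\le q_0A^2$.
If $n^2\tan^2\phi\le2q_0$, then $q\ge q_0/2$ and $|u|\le\sqrt2A$. For the other
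$\phi\le\phi_*$,
\[
 |u(\phi)|\le A(1+\sqrt{q_0}\,\phi)\le A(1+n\phi\tan\phi).
\]
On $[\phi_*,\pi/2]$ the function $u^2$ is convex and vanishes at $\pi/2$, so it
decreases. The claim follows. With $s=\sqrt n\,\phi$ and $n\ge12$, the first
integrand in \eqref{eq:geg} is therefore at most $A(2+s^2)e^{-s^2/8}$.

On a bounded range of $s$, the function $q$ is monotone and $q/q_0=1+O(1/d)$.
Hence $\int|q'|/q\to0$ there. Write $u=\rho\cos\psi$ and
$u'=-\sqrt q\,\rho\sin\psi$, with $\rho(0)=A$. Then $|\rho'/\rho|$ and
$|\psi'-\sqrt q|$ are at most $|q'|/q$, so
\[
 \frac{u(\phi)}A=\cos\Bigl(\psi(0)+\int_0^\phi\sqrt q\Bigr)+o(1).
\]
The derivative of this phase with respect to $s$ is $(1+o(1))\sqrt{q_0/n}$,
which tends to infinity. So $|u|/A$ converges weakly to $2/\pi$ on bounded
ranges of $s$, and
\begin{equation}\label{eq:double}
 \frac{\lambda_{n,d}}{B(n,d)}\longrightarrow
 \frac2\pi\cdot\frac{\int_0^\infty e^{-s^2/4}\,ds}{\int_0^\infty e^{-s^2/2}\,ds}
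 =\frac{2\sqrt2}\pi .
\end{equation}

For fixed $d$, \cite[Theorem~2.12]{Source} gives $\lambda_{n,d}/B(n,d)\to e_d$.
A diagonal sequence in \eqref{eq:double} now shows that $e_d\to2\sqrt2/\pi$.
Hence $\lambda_{n,d}\sim e_dB(n,d)$ along every sequence with $n\to\infty$.
Finally, for fixed $n\ge3$, both $\lambda_{n,d}$ and $B(n,d)$ have order
$d^{n/2-1}$; see \cite{Spheres} and \cite[Section~2.2.1]{Source}. This gives the
two-sided estimate.
\end{proof}

\subsection{Random eigenvalues on the unitary group}
Let $\lambda_{n,d}=\blam(\Pd(\mathcal L(\ell_2^n)))$. For $t>0$, let $K_t$ be
the operator on $L_2(0,\infty)$ with kernel
\[
 K_t(x,y)=\frac{\exp\bigl(-\frac t2(x+x^{-1}+y+y^{-1})\bigr)}{\pi(x+y)},
\]
and put $\Theta(t)=\det(I-K_t^2)$. This kernel is familiar from the theory of
Painlev\'e III and the Ising model \cite{MTW}, but we need no result from that
theory. Define
\begin{align*}
 G(n,d)&=\frac{\Gamma(1+d/2)}{d!}\,n^de^{-d/2}
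 \Bigl(1+\frac{2d}{n^2}\Bigr)^{\frac{n^2+2d}4},\\
 \Theta_{n,d}&=\begin{cases}1,&n\text{ even},\\
 \Theta\bigl(\sqrt{n^2+2d}-\sqrt{2d}\bigr),&n\text{ odd}.\end{cases}
\end{align*}

\begin{theorem}\label{thm:unitary}
The following assertions hold.
\begin{enumerate}
\item We have
\[
 \lim_{n\to\infty}\ \sup_{d\ge1}\
 \biggl|\frac{\blam\bigl(\Pd(\mathcal L(\ell_2^n))\bigr)}
 {G(n,d)\,\Theta_{n,d}}-1\biggr|=0 .
\]
\item For fixed $n\ge2$ and $d\to\infty$,
\[
 \lambda_{n,d}\sim\begin{cases}c_n\,d^{n^2/4},&n\text{ even},\\
 c_n\,d^{(n^2-1)/4}\log d,&n\text{ odd},\end{cases}
\]
where $c_n\in(0,\infty)$ is given by \eqref{eq:cn}.
\item For all $n\ge2$ and $d\ge1$,
\[
 \lambda_{n,d}\asymp\Bigl(1+\frac{n^2}{2d}\Bigr)^{d/2}
 \Bigl(1+\frac{2d}{n^2}\Bigr)^{n^2/4}\cdot
 \begin{cases}1,&n\text{ even},\\[2pt]
 \dfrac{\log(e+d/n^4)}{(1+d/n^4)^{1/4}},&n\text{ odd}.\end{cases}
\]
\end{enumerate}
\end{theorem}

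The proof is completed in Subsection~\ref{sss:unitary-end}. We first compute
$M(r)$ and then study $\PP_r$. By Weyl's integration formula, the eigenvalues of
$U$ have, under $\PP_r$, a density proportional to
\begin{equation}\label{eq:weyl}
 \prod_{j<k}|z_j-z_k|^2\prod_j|1-rz_j|^{-n}.
\end{equation}

\subsubsection{The normalizing constant}
The number $M(r)$ is the $n\times n$ Toeplitz determinant with symbol
$|1-rz|^{-n}$. We use the following identity \cite{GC,BO}. Let
$\varphi(z)=\exp\sum_{k\ge1}v_kz^k$, where the $v_k$ are real and decay
exponentially. Let $b_k$ be the Fourier coefficients of
$b(z)=\varphi(1/z)/\varphi(z)$, and let $H=(b_{n+1+i+j})_{i,j\ge0}$. Then the
$n\times n$ Toeplitz determinant with symbol $|\varphi|^2$ equals
\[
 \exp\Bigl(\sum_kkv_k^2\Bigr)\det(I-H^2).
\]

\begin{proposition}\label{prop:M}
Put $p_n(r)=(1-r^2)^{n^2/4}M(r)$ and $t=n\sqrt{(1-r)/(1+r)}$. If $n$ is even,
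then $p_n(r)=1$. If $n\ge1$ is odd, then
\[
 \Theta(t)\le p_n(r)\le e^{C/n^2}\Theta(t),\qquad0<r<1 .
\]
Moreover, $\Theta$ is positive and increases to $1$, and
$\Theta(t)\asymp t^{1/2}\log(e/t)$ for $0<t<1$.
\end{proposition}

\begin{proof}
Take $\varphi=(1-rz)^{-a}$ with $a=n/2$. Then $p_n(r)=\det(I-H^2)$ and
$b(z)=(1-rz)^a(1-r/z)^{-a}$. For $k>a$, we deform the contour defining $b_k$
onto the cut $[1/r,\infty)$ and substitute $y=1/z$. This gives
\[
 b_k=-\frac{\sin\pi a}\pi\int_0^r\Bigl(\frac{r-y}{1-ry}\Bigr)^ay^{k-a-1}\,dy .
\]
So $H=0$ for even $n$.

Let $n$ be odd. Then $H_{ij}=\pm\pi^{-1}\int_0^ry^{i+j}\omega_0\,dy$, where
$\omega_0=(y(r-y)/(1-ry))^a$. Up to this sign, $H$ has the same nonzero
eigenvalues as the kernel $\sqrt{\omega_0(x)\omega_0(y)}/(\pi(1-xy))$ on
$L_2(0,r)$. Write $r=\tanh L$, so that $t=ne^{-L}$, and substitute
$y=\tanh(L/2+u)$. The operator becomes $\sqrt{\omega_0}\,S\sqrt{\omega_0}$ on
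$L_2(\R)$. Here $S$ is convolution with the probability density
$s(u)=1/(\pi\cosh u)$, and
\[
 \omega_0(u)=g(te^{2u})\,g(te^{-2u}),\qquad
 g(x)=\Bigl(\frac{n-x}{n+x}\Bigr)_+^{n/2}.
\]
Likewise, the substitution $x=e^{2u}$ turns $K_t$ into
$\sqrt\omega\,S\sqrt\omega$, where
\[
 \omega(u)=e^{-Y(u)},\qquad Y(u)=2t\cosh2u .
\]
We have $e^{-x}(1-8x^3/n^2)\le g(x)\le e^{-x}$. The lower bound is trivial for
$x\ge n/2$, and the rest follows from $\log g(x)=-n\operatorname{artanh}(x/n)$.
Hence
\begin{equation}\label{eq:omega}
 0\le\omega-\omega_0\le8n^{-2}Y^3e^{-Y}.
\end{equation}
Both operators are Hilbert--Schmidt, with norm at most $e^{-2t}$. Thus
\[
 -\log\Theta(t)=\sum_{k\ge1}\frac1k\tr(\omega S)^{2k},\qquad
 -\log p_n(r)=\sum_{k\ge1}\frac1k\tr(\omega_0S)^{2k}.
\]
The traces are integrals of products of nonnegative factors. This shows that
$\Theta$ is positive and increases to $1$. Replacing one factor at a time, we
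also obtain
\begin{equation}\label{eq:logratio}
 0\le\log\frac{p_n(r)}{\Theta(t)}
 \le2\int_\R(\omega-\omega_0)(u)\,\mathcal R(u,u)\,du,
\end{equation}
where $\mathcal R$ is the kernel of $\sum_{j\ge0}(S\omega)^jS$.

Since $S1=1$, the series $\sum_j(S\omega)^jS(1-\omega)$ telescopes. Hence
\[
 \int_\R\mathcal R(u,v)(1-\omega(v))\,dv\le1 .
\]
Also $\mathcal R(u,v)\ge e^{-|u-v|}\mathcal R(u,u)$, because $\log s$ is
$1$-Lipschitz. We integrate over the half-line that starts at $u$ and leads away
from $0$, where $\omega(v)\le\omega(u)$. This gives
$\mathcal R(u,u)\le1/(1-\omega(u))$. By \eqref{eq:omega}, the right side of
\eqref{eq:logratio} is at most
\[
 \frac{16}{n^2}\int_\R\frac{Y^3}{e^Y-1}\,du
 \le\frac C{n^2}\int_\R Ye^{-Y/2}\,du
 \le\frac{2C}{n^2}\int_\R te^{2u}e^{-te^{2u}/2}\,du=\frac{2C}{n^2}.
\]

Finally, apply this estimate with $n=1$. Then $t$ ranges over $(0,1)$ and
$1-r^2\asymp t^2$, so
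\[
 \Theta(t)\asymp p_1(r)=(1-r^2)^{1/4}\int_\T\frac{d\mu(z)}{|1-rz|}
 \asymp t^{1/2}\log(e/t).\qedhere
\]
\end{proof}

\subsubsection{Traces under the new measure}
We need a central limit theorem for $\tr U$ that is uniform in $r$. The next
lemma collects standard arguments. The comparison of traces with zeros of
orthogonal polynomials is as in \cite{Simon}, and related limit theorems are
proved in \cite{DK}.

\begin{lemma}\label{lem:opuc}
Let $D(z)=\exp\sum_{k\ge1}t_kz^k/k$, where the $t_k$ are real and decay
exponentially. Let $U\in\U_n$ have density proportional to $|\det D(U)|^2$, and
put
\[
 \delta(D)=\min\bigl\{\|qD-1\|_{L_2(\T)}:\deg q\le n,\ q(0)=1\bigr\}.
\]
Then $\Var(\tr U^k)\le k$ and $|\E\tr U-t_1|\le\delta(D)$. If
$\delta(D)\le1/2$, then $|\E\tr U^k-t_k|\le k(2^k+2)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L_2(|D|^2d\mu)$ onto the polynomials of
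degree less than $n$. The eigenvalues form the determinantal process associated
with $P$. So
\[
 \E\tr U^k=\tr(Pz^kP),\qquad\Var(\tr U^k)=\|(I-P)z^kP\|_{HS}^2 .
\]
The last operator is a contraction of rank at most $k$, which bounds the
variance. The operator $Pz^kP-(PzP)^k$ has rank at most $k$ and norm at most
$2$. Hence, if $\zeta_1,\dots,\zeta_n$ are the eigenvalues of $PzP$ on the range
of $P$,
\[
 \E\tr U=\sum_j\zeta_j,\qquad\Bigl|\E\tr U^k-\sum_j\zeta_j^k\Bigr|\le2k .
\]
Now $\prod_j(z-\zeta_j)$ is the monic orthogonal polynomial of degree $n$. Its
reversal $q=\prod_j(1-\bar\zeta_jz)$ therefore minimizes
$\|qD\|_2^2=1+\|qD-1\|_2^2$ among the admissible polynomials. Thus
$\|qD-1\|_2=\delta(D)$, and
\[
 \log(qD)=\sum_{k\ge1}\Bigl(t_k-\sum_j\bar\zeta_j^k\Bigr)\frac{z^k}k .
\]
The first Taylor coefficient of $qD$ gives the estimate for $\E\tr U$. If
$\delta(D)\le1/2$, then $|qD-1|\le1/2$ and $|\log(qD)|\le1$ on $|z|\le1/2$.
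Cauchy's estimates give the last assertion.
\end{proof}

\begin{proposition}\label{prop:clt}
Let $n\to\infty$, and let $r\in(0,1)$ vary arbitrarily. Under $\PP_r$, for each
fixed $k\ge1$,
\[
 \tr U^k=\frac{nr^k}2+O_\PP(1),\qquad\text{and}\qquad
 \re\tr U-\frac{nr}2\Longrightarrow N(0,1/2).
\]
\end{proposition}

\begin{proof}
Let $D_s=(1-rz)^{-n/2}e^{sz}$ with $s$ real. We claim that $\delta(D_s)\to0$,
uniformly in $r$ and for bounded $s$. Take
\[
 q(z)=(1-rz)^{\lceil n/2\rceil}q_1(rz)\,q_2(z),
\]
where $q_2$ is a Taylor polynomial of $e^{-sz}$ of large fixed degree. For even
$n$ let $q_1=1$. For odd $n$ let $q_1$ be a fixed polynomial with $q_1(0)=1$ and
$\|q_1(z)(1-z)^{1/2}-1\|_2$ small; it exists because $(1-z)^{1/2}$ is outer.
Since $f(z)\mapsto f(rz)$ is a contraction of $H^2$, the claim follows.

Lemma~\ref{lem:opuc} with $s=0$ gives the first assertion. For general $s$ it
gives
\[
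 \frac{d}{ds}\log\E_re^{2s\re\tr U}=nr+2s+o(1),
\]
uniformly for bounded $s$. Hence $\E_re^{2s(\re\tr U-nr/2)}\to e^{s^2}$.
\end{proof}

\subsubsection{A M\"obius symmetry and localization}
Consider the involution $\tau(z)=(r-z)/(1-rz)$. We have
\[
 |\tau(z)-\tau(z')|^2=|\tau'(z)\tau'(z')|\,|z-z'|^2,\qquad
 |\tau'(z)|=\frac{|1-r\tau(z)|}{|1-rz|}.
\]
Substituting in \eqref{eq:weyl} shows that
\begin{equation}\label{eq:mobius}
 \tau(U)\text{ has law }\PP_r\text{ whenever }U\text{ has law }\PP_r .
\end{equation}

\begin{lemma}\label{lem:unitary-loc}
If $nr\to\infty$, then $\vartheta/(1-r)\to0$ in probability.
\end{lemma}

\begin{proof}
If $r$ stays away from $1$, use Proposition~\ref{prop:clt} and
Remark~\ref{rem:arg}. So let $r\to1$, and put $U'=e^{i\vartheta}U$. By
Theorem~\ref{thm:tilt}(3) and \eqref{eq:mobius}, each of $U$, $U'$, $\tau(U)$,
$\tau(U')$ has law $\PP_r$. By Proposition~\ref{prop:clt}, their empirical
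spectral measures converge weakly, in probability, to
$\rho=\frac12(\mu+\delta_1)$. On a common probability space and along a
subsequence, we may assume that all four converge almost surely. Fix such an
outcome, and suppose that $|\vartheta|/(1-r)\to\ell\in(0,\infty]$ along a further
subsequence.

Suppose that $\ell=\infty$. Let $A$ be a closed arc with $1\notin A$ and
$\mu(A)=3/4$. Since $1-\tau(z)=(1-r)(1+z)/(1-rz)$, the arc $\tau(A)$ lies within
$O(1-r)$ of $1$. Thus $\tau(A)$ and $e^{-i\vartheta}\tau(A)$ are eventually
disjoint, their lengths tend to $0$, and each contains $(3/8+o(1))n$ eigenvalues
of $U$. The atoms of $\rho$ would then have total mass at least $3/4$, which is
false.

Suppose that $\ell<\infty$. The disc automorphism
$g(z)=\tau(e^{i\vartheta}\tau(z))$ maps $\tau(U)$ to $\tau(U')$, and
\[
 |g(0)|=\frac{r|1-e^{i\vartheta}|}{|1-r^2e^{i\vartheta}|}
 \longrightarrow\frac\ell{\sqrt{4+\ell^2}}\in(0,1).
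\]
A subsequence converges uniformly on the closed disc to an automorphism
$g_\infty$ with $g_\infty(0)\ne0$. It preserves $\rho$, and hence its absolutely
continuous part. This gives $g_\infty(0)=\int g_\infty\,d\mu=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:unitary-gauss}
Let $n,d\to\infty$ and $r^2=2d/(n^2+2d)$. Then
$\lambda_{n,d}\sim2^{-1/2}r^{-d}M(r)$.
\end{proposition}

\begin{proof}
Here $nr\to\infty$ and $d(1-r^2)=n^2r^2/2$. Put
\[
 V=rI-\tau(U),\qquad\theta=(1-r^2)\phi,\qquad
 \zeta=\frac{r(e^{i\theta}-1)}{1-r^2}.
\]
Then $\|V\|\le2$ and $I-re^{i\theta}U=(I-rU)(I-\zeta V)$. By \eqref{eq:mobius}
and Proposition~\ref{prop:clt},
\[
 \tr V=\frac{nr}2+X,\qquad\tr V^2=\frac{nr^2}2+X',
\]
where $X,X'=O_\PP(1)$ and $\re X\Rightarrow N(0,1/2)$. Also $|\zeta|\le r|\phi|$
and $\zeta=ir\phi-\frac12r(1-r^2)\phi^2+O(r|\phi|^3)$. For $|\phi|\le1/4$ we
obtain
\begin{align*}
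 \log Z(\theta)&=-id\theta+n\sum_{k\ge1}\frac{\zeta^k}k\tr V^k\\
 &=inr\phi X-\frac{n^2r^2\phi^2}4
 +O\bigl(nr(|X|+|X'|)\phi^2+n^2r^2|\phi|^3\bigr).
\end{align*}
So condition (b) of Proposition~\ref{prop:gauss} holds with
$\sigma=nr/(\sqrt2(1-r^2))$, $W=\sqrt2X$ and $v=1$. Condition (a) is
Lemma~\ref{lem:unitary-loc}.
\end{proof}

\subsubsection{Fixed dimension}
In this subsection $n\ge2$ is fixed, and constants may depend on it. The problem
is then one about Lebesgue constants on a fixed compact Lie group; see
\cite{Trav} for earlier work on polyhedral Dirichlet kernels in that setting.

Put $m=\lfloor n/2\rfloor$ and $\Delta(s)=\prod_{j<k\le m}(s_j-s_k)$. Let
$\varrho_2=\varrho_3=2/\pi$ and $\varrho_n=1$ for $n\ge4$. Define
\begin{gather}
 A_n=\frac{\pi^{2m-n}}{m!\,(2\pi)^m}\int_{\U_m}|\det(I-V)|^{n-2m}\,d\mu(V),
 \notag\\
 c_n=\varrho_nA_n\int_{\R^{m-1}}\Delta(s)^2\,
 \biggl|\int_\R\frac{e^{1-iy}\,dy}{\prod_{j\le m}(1-iy-is_j)^n}\biggr|
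 \,ds_2\cdots ds_m,\qquad s_1=0 .\label{eq:cn}
\end{gather}
For $m=1$ the outer integral is omitted.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}(2)]
Take $\eps=1/d$ and $r=1-\eps$.

\emph{Step 1: the limit of $\PP_r$.} Order the eigenvalues $e^{i\theta_j}$ so
that $|\theta_1|\le\dots\le|\theta_n|\le\pi$. Then \eqref{eq:weyl} is at most
$C\prod_j(\eps+|\theta_j|)^{2j-2-n}$. Substitute $\theta_j=\eps s_j$ for
$j\le m$. For odd $n$, substitute also $\theta_{m+1}=\pm d^{-u}$. Keep the last
$m$ angles, and divide the resulting integrand by
\[
 N_d=d^{m(n-m)}(\log d)^{n-2m}.
\]
For $d\ge4$ the quotient is dominated by $C\prod_{j\le m}(1+|s_j|)^{-2}$,
multiplied for odd $n$ by $\mathbf 1_{\{u\ge-1\}}\min\{1,e^{1-u}\}$. It converges
almost everywhere to
\begin{equation}\label{eq:limitlaw}
 \Delta(s)^2\prod_{j\le m}|1-is_j|^{-n}
 \prod_{n-m<j<k}|e^{i\theta_j}-e^{i\theta_k}|^2
 \prod_{j>n-m}|1-e^{i\theta_j}|^{n-2m},
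\end{equation}
multiplied for odd $n$ by $\mathbf 1_{\{0<u<1\}}$. Here the variables remain
ordered within each group of $m$. Hence
\[
 M(r)\sim A_nN_d\int_{\R^m}\Delta(s)^2\prod_{j\le m}|1-is_j|^{-n}\,ds,
\]
and, in the new variables, $\PP_r$ converges in total variation to the
normalization of \eqref{eq:limitlaw}.

\emph{Step 2: the limit of $Q_\pi$.} Fix a generic value of the new variables,
and let $f(\theta)=F(re^{i\theta},U)$. Let $I_j$ be the set of $\theta$ to which
$-\theta_j$ is nearest on the circle. For $\theta\in I_j$ and every $k$, the
distance from $\theta_j$ to $\theta_k$ is at most twice that from $\theta$ to
$-\theta_k$. Therefore
\begin{equation}\label{eq:cell}
 |f(\theta)|\le C|f(-\theta_j)|\,
 \bigl(1+d\operatorname{dist}(\theta,-\theta_j)\bigr)^{-n},\qquad\theta\in I_j .
\end{equation}
Put $x=1$ for even $n$ and $x=d^{-u}$ for odd $n$. With constants depending on
the fixed point, $|f(-\theta_j)|^{-1/n}$ has order
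\[
 \eps^mx\quad(j\le m),\qquad\eps x^m\quad(j=m+1,\ n\text{ odd}),\qquad
 \eps\quad(j>n-m).
\]
If $m\ge2$, the first order is negligible compared with the others. By
\eqref{eq:cell}, only $I_1,\dots,I_m$ then contribute to $Q_\pi$. Substituting
$\theta=\eps y$ and using dominated convergence, we get
\[
 Q_\pi\longrightarrow Q^*(s):=
 \frac{\bigl|\int_\R e^{-iy}\prod_{j\le m}(1-iy-is_j)^{-n}\,dy\bigr|}
 {\int_\R\prod_{j\le m}|1-iy-is_j|^{-n}\,dy}.
\]

If $m=1$, exactly $I_1$ and $I_2$ contribute. For $j=1,2$ we have
$f(-\theta_j+\eps y)/f(-\theta_j)\to(1-iy)^{-n}$. Moreover,
$f(-\theta_2)/f(-\theta_1)\to\chi$, where $\chi=e^{2i\theta_2}$ for $n=2$ and
$\chi=-1$ for $n=3$. Thus
\[
 Q_\pi=\tfrac12\bigl|1+\chi e^{i(d\theta_2-s_1)}\bigr|\,Q^*(s)+o(1).
\]
Under the limit law, $e^{id\theta_2}$ is asymptotically uniform and independent
of the new variables. For $n=2$ this is the Riemann--Lebesgue lemma. For $n=3$ it
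holds because the integral of $\exp(ikd^{1-u})$ over any subinterval of $(0,1)$
is $O(1/\log d)$ for integers $k\ne0$. The first factor therefore averages to
$2/\pi$.

\emph{Step 3: conclusion.} Since $r^{-d}\to e$, Theorem~\ref{thm:tilt} gives
\[
 \frac{\lambda_{n,d}}{N_d}\longrightarrow
 e\varrho_nA_n\int_{\R^m}\Delta(s)^2\,Q^*(s)\prod_{j\le m}|1-is_j|^{-n}\,ds
 <\infty .
\]
Both $\Delta$ and $Q^*$ are invariant under a common translation of the $s_j$.
Integrating over this translation cancels the denominator of $Q^*$ and gives
\eqref{eq:cn}. The inner integral there is continuous in $s$ and equals
$2\pi/(mn-1)!$ at $s=0$. Hence $c_n>0$.
\end{proof}

\subsubsection{The projection constant in all degrees}\label{sss:unitary-end}
\begin{proof}[Proof of Theorem~\ref{thm:unitary}(1) and (3)]
For (1), it suffices to consider sequences with $n\to\infty$ along which $d$ is
constant or tends to infinity. If $d$ is constant, then $\Theta_{n,d}\to1$ and
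$G(n,d)\sim\Gamma(1+d/2)n^d/d!$, so the assertion is \eqref{eq:old}.

Let $d\to\infty$ and $r^2=2d/(n^2+2d)$. Then
$n\sqrt{(1-r)/(1+r)}=\sqrt{n^2+2d}-\sqrt{2d}$. Propositions~\ref{prop:M}
and~\ref{prop:unitary-gauss} give
\[
 \lambda_{n,d}\sim\frac{\Theta_{n,d}}{\sqrt2}\,r^{-d}(1-r^2)^{-n^2/4}
 =\frac{\Theta_{n,d}}{\sqrt2}\Bigl(1+\frac{n^2}{2d}\Bigr)^{d/2}
 \Bigl(1+\frac{2d}{n^2}\Bigr)^{n^2/4}.
\]
By Stirling's formula, $\Gamma(1+d/2)/d!\sim2^{-1/2}(e/(2d))^{d/2}$. This
proves (1).

Next, $\sqrt{n^2+2d}-\sqrt{2d}\asymp\min\{n,n^2/\sqrt d\}$. By Stirling's formula
and Proposition~\ref{prop:M}, the right side of (3) is thus comparable to
$G(n,d)\Theta_{n,d}$ for all $n$ and $d$. So (3) follows from (1) for all large
$n$, and from (2) for each of the finitely many remaining values.
\end{proof}

\begin{corollary}
Let $n\to\infty$, with $d\ge1$ depending on $n$. Then
$\lambda_{n,d}\sim\Gamma(1+d/2)n^d/d!$ if and only if $d=o(n)$. If
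$d/n\to\ell<\infty$, the ratio of the two sides tends to $e^{\ell^2/2}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:unitary}(1), the logarithm of the ratio is
\[
 \frac{n^2}4\,\psi\Bigl(\frac{2d}{n^2}\Bigr)+\log\Theta_{n,d}+o(1),\qquad
 \psi(x)=(1+x)\log(1+x)-x .
\]
We have $\psi(x)\sim x^2/2$ as $x\to0$, and $\psi(x)\ge c\min\{x,x^2\}$. Also
$\Theta_{n,d}\to1$ if $d\le n^3$, and $\Theta_{n,d}\ge cd^{-1/4}$ always. Both
assertions follow.
\end{proof}

\begin{remark}
Formula \eqref{eq:cn} gives $c_2=2/\pi$ and $c_3=4/\pi^3$. On $SU(2)$, which is
the unit sphere of $\R^4$, the kernel $k_d$ is the Gegenbauer polynomial
$C_d^2$. Accordingly, $c_2$ agrees with the constant found in \cite{Spheres} for
$\Pd(\ell_2^4(\R))$.
\end{remark}

\end{document}
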